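\documentclass{amsart}

\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\title{Quadratic forms and uniform property \(\Gamma\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kessinger and Toms that a separable unital ASH algebra with subquadratic growth and no nonzero finite-dimensional representations has uniform property \(\Gamma\). An approximately central symmetry is built at a finite stage of the inductive system, by taking small steps along positive directions of an explicit quadratic form. The proof makes no use of real rank zero, nuclear dimension or stratified transversality. It also yields the tracially local versions of the theorem.
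\end{abstract}

\maketitle

\section{Introduction}

Uniform property \(\Gamma\), introduced in \cite{CETWW}, asks for approximately central projections that divide all the traces of a \(C^*\)-algebra at once. It has played a large part in work on the Toms--Winter conjecture \cite{CETW}. Proofs of that conjecture have recently been announced \cite{EHSSTW,OpenAI,Thiel}, but they do not decide which algebras without strict comparison have uniform property \(\Gamma\). Toms showed that a simple AH algebra of quadratic dimension growth can fail to have it \cite{Toms}, and Kessinger and Toms showed that slower growth always suffices \cite{KT}. Here we give a direct and elementary proof of the latter result.

The growth condition compares the dimension of each base space with the square of the size of the matrices over it. An inductive system of recursive subhomogeneous (RSH) algebras \(A_n\), with blocks \(C(X_{n,j},M_{r_{n,j}})\), has \emph{subquadratic growth} if
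\begin{equation}\label{eq:growth}
 \liminf_{n\to\infty}\ \max_j\frac{\dim X_{n,j}}{r_{n,j}^2}=0 .
\end{equation}

\begin{thm}[{\cite[Theorem~1.2]{KT}}]\label{thm:main}
Let \(A\) be a separable unital \(C^*\)-algebra without nonzero finite-dimensional representations. If \(A\) is the limit of a sequence of unital RSH algebras, with unital injective connecting maps, that has subquadratic growth, then \(A\) has uniform property \(\Gamma\).
\end{thm}

\noindent
One further compactness argument gives the local form of the theorem, whose hypothesis is recalled in Definition~\ref{def:local}.

\begin{thm}[{\cite[Theorem~7.11]{KT}}]\label{thm:local}
Let \(A\) be a separable unital \(C^*\)-algebra with \(T(A)\neq\emptyset\) and without nonzero finite-dimensional representations. If \(A\) has unital locally tracially subquadratic RSH approximation, then \(A\) has uniform property \(\Gamma\).
\end{thm}

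\noindent
The AH theorem and the nonunital homogeneous theorem of \cite{KT} are special cases (Remark~\ref{rmk:homogeneous}).

The proof in \cite{KT} develops ideas of Elliott--Niu \cite{EN} and Vaccaro \cite{Vaccaro}, and has three stages. First, Jacob's avoidance theorem \cite{Jacob} is applied to the strata of the eigenvalue-multiplicity loci, which shows that the uniform tracial ultrapower has real rank zero. Next, an embedding theorem of Elliott--R{\o}rdam \cite{ER} and a lemma of Vaccaro give tracial almost divisibility. Finally, this divisibility is made central by Winter's \cite[Lemma~5.11]{Winter}, whose proof has to be re-examined in the nonsimple case. For nuclear algebras, \cite{OpenAI} offers another passage from real rank zero to central projections, through Haagerup's virtual diagonal and a packing argument. Both routes first produce noncentral projections and then do substantial work to centralize them.

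We keep approximate centrality from the start, so none of these stages is needed. Fix a finite set in some \(A_n\). In an \(r\)-dimensional representation of \(A_n\) only boundedly many irreducible summands can be told apart on this set, up to a given tolerance. The set therefore almost commutes with a copy of \(M_k\), where \(k\) is proportional to \(r\). This provides on the order of \(r^2\) almost central self-adjoint directions, and it is the source of the square in \eqref{eq:growth}.

Starting from \(h=0\), we repeatedly replace \(h\) by
\[
 h+\delta(1-h^2)\,y\,(1-h^2),
\]
with \(y\) chosen to increase \(\tau(h^2)\) at little cost in commutators. The first-order terms are removed by finitely many linear conditions on \(y\). The second-order term is a quadratic form in \(y\), and averaging over \(M_k\) shows that it has on the order of \(k^2\) favorable eigenvalues. When their number exceeds the dimension of the base space, \(y\) can be chosen continuously.

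Several ingredients are borrowed. A walk towards the extreme points of a convex set, with steps orthogonal to some gradients and inside a large eigenspace of a Hessian, is a familiar device in discrepancy theory \cite{LM,LRR,PV}. Averaging a second variation over a family of directions goes back at least to \cite{LS}. The induction over pullback blocks in Theorem~\ref{thm:selection}, with a condition that survives direct sums of representations, follows \cite[Theorem~7.6]{KT}. Central elements are also assembled from many centered summands in \cite{OpenAI}, by a different method. Apart from textbook facts, the only result we quote is that a single halving projection suffices for uniform property \(\Gamma\).

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:selection} makes the continuous choice of \(y\), and Section~\ref{sec:walk} contains the eigenvalue count and the iteration. Theorem~\ref{thm:main} is proved in Section~\ref{sec:ASH}. Section~\ref{sec:local} is needed only for Theorem~\ref{thm:local}.

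\section{Uniform tracial ultrapowers and RSH algebras}\label{sec:prelim}

\subsection{A criterion for uniform property \texorpdfstring{\(\Gamma\)}{Gamma}}

Traces are tracial states and representations are unital. We write \(\tr\) for the normalized trace on \(M_r\), and \(\|\cdot\|_2\) for the associated norm.

Let \(A\) be separable and unital with \(T(A)\ne\emptyset\), and put \(\|a\|_{2,T(A)}=\sup_{\tau\in T(A)}\tau(a^*a)^{1/2}\). For a free ultrafilter \(\U\) on \(\N\), the algebra \(A^{\U}\) is the quotient of \(\ell^\infty(A)\) by the sequences that are \(\|\cdot\|_{2,T(A)}\)-null along \(\U\). Each sequence in \(T(A)\) induces a \emph{limit trace} on \(A^\U\). The algebra \(A\) has \emph{uniform property \(\Gamma\)} if, for every \(n\), there are projections \(p_1,\dots,p_n\in A^\U\cap A'\) with sum \(1\) such that \(\rho(ap_i)=\rho(a)/n\) for all \(i\), all \(a\in A\) and all limit traces \(\rho\). By \cite[Proposition~2.3]{CETW}, it is enough to check this for \(n=2\).

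A \emph{tuple} will always mean a finite sequence \(\ba=(a_1,\dots,a_m)\) of self-adjoint contractions. Given a tuple, we put
\[
 D(h)=\sum_{i=1}^m[h,a_i]^*[h,a_i].
\]
A self-adjoint contraction \(h\in A\) is an \emph{\(\eta\)-symmetry} for \(\ba\) if
\[
 \tau\big(1-h^2+D(h)\big)\le\eta
 \quad\text{and}\quad
 |\tau(a_ih)|\le\eta,
 \qquad \tau\in T(A),\ 1\le i\le m.
\]

\begin{lem}\label{lem:criterion}
Let \(a_1,a_2,\dots\) be self-adjoint contractions with dense span in \(A\). If \((a_1,\dots,a_m)\) has an \(\eta\)-symmetry for all \(m\in\N\) and \(\eta>0\), then \(A\) has uniform property \(\Gamma\).
\end{lem}

\begin{proof}
Let \(h_m\) be a \(1/m\)-symmetry for \((a_1,\dots,a_m)\), and let \(s\) be the class of \((h_m)_m\) in \(A^\U\). Then \(s\) is a self-adjoint unitary in \(A^\U\cap A'\), and \(\rho(as)=0\) for all \(a\in A\) and all limit traces \(\rho\). The projections \((1\pm s)/2\) settle the case \(n=2\).
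\end{proof}

\subsection{Recursive subhomogeneous decompositions}

A unital \emph{RSH algebra} \(R=R^{(\ell)}\) is obtained from \(R^{(0)}=C(X_0,M_{r_0})\) by finitely many pullbacks
\[
 R^{(j)}=\{(s,f)\in R^{(j-1)}\oplus C(X_j,M_{r_j}):\varphi_j(s)=f|_{Y_j}\}.
\]
Here \(X_j\) is a nonempty compact metrizable space of finite covering dimension, \(Y_j\subseteq X_j\) is closed and possibly empty, and \(\varphi_j\colon R^{(j-1)}\to C(Y_j,M_{r_j})\) is a unital \(*\)-homomorphism \cite{Phillips}. We set \(Y_0=\emptyset\), and regard the decomposition as part of the data. For \(x\in X_j\), let \(\ev_x\colon R\to M_{r_j}\), \(a\mapsto a(x)\), be the evaluation map, and put \(\tau_x=\tr\circ\ev_x\).

The map \(R^{(j)}\to R^{(j-1)}\) is onto, with kernel \(C_0(X_j\setminus Y_j,M_{r_j})\). Hence every irreducible representation of \(R\) is equivalent to an evaluation. This has two standard consequences. For \(x\in Y_j\), the trace \(\tau_x\) is a convex combination of traces \(\tau_{x'}\) with \(x'\) in \(X_0\sqcup\dots\sqcup X_{j-1}\). Also, every extreme trace of \(R\) has the form \(\tau_x\), so \(T(R)\) is the closed convex hull of these traces.

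\section{Positive directions for families of quadratic forms}\label{sec:selection}

\subsection{Relative selection}

In this subsection \(X\) is a compact metrizable space with \(\dim X\le d\), and \(V\) is a finite-dimensional real Hilbert space. We use the classical fact that the nowhere vanishing functions are dense in \(C(X,\R^{d+1})\) \cite[Theorem~VI~1]{HW}. The following consequence is well known.

\begin{lem}\label{lem:generic}
Let \(T\colon X\to\operatorname{End}(V)\) be continuous, with \(\operatorname{rank}T(x)>d\) for all \(x\). Then the functions \(u\) for which \(Tu\) vanishes nowhere are dense in \(C(X,V)\).
\end{lem}

\begin{proof}
Each point has a closed neighborhood \(K\) for which there are linear maps \(J\colon\R^{d+1}\to V\) and \(P\colon V\to\R^{d+1}\) with \(PT(x)J\) invertible for all \(x\in K\). The bounded linear map \(u\mapsto(PTu)|_K\) from \(C(X,V)\) to \(C(K,\R^{d+1})\) is onto by Tietze's theorem, hence open. So the functions \(u\) for which \(PTu\) has no zero on \(K\) form a dense open set. Cover \(X\) by finitely many such \(K\) and intersect these sets.
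\end{proof}

Recall that a quadratic form \(q\) on \(V\) has at least \(n\) eigenvalues above \(\beta\) exactly when \(q-\beta\|\cdot\|^2\) is positive definite on a subspace of dimension \(n\).

\begin{prop}\label{prop:relative}
Let \((q_x)_{x\in X}\) be a continuous family of quadratic forms on \(V\), and let \(\beta\in C(X,\R)\). Suppose that \(q_x\) has more than \(d\) eigenvalues above \(\beta(x)\) whenever \(\beta(x)\ge0\). If \(Y\subseteq X\) is closed, then every continuous \(y\colon Y\to V\) with
\[
 \|y(x)\|\le1\quad\text{and}\quad q_x(y(x))>\beta(x)
\]
on \(Y\) has a continuous extension that satisfies both inequalities on \(X\).
\end{prop}

\begin{proof}
Define a self-adjoint operator \(L(x)\) on \(V\oplus\R^{d+1}\) by
\[
 \langle L(x)u,u\rangle=q_x(v)-\beta(x)\|u\|^2,\qquad u=(v,\xi).
\]
Its positive part \(L_+(x)\) is continuous in \(x\) and has rank greater than \(d\). The positive eigenvalues come from \(V\) if \(\beta(x)\ge0\), and from \(\R^{d+1}\) otherwise. On \(Y\), the unit vector \(u=(y,\sqrt{1-\|y\|^2},0,\dots,0)\) satisfies \(\langle Lu,u\rangle>0\). It suffices to extend \(u\) so that this inequality holds on \(X\), for we can then normalize and take the \(V\)-component.

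Extend \(u\) continuously in any way. The compact set where \(\langle Lu,u\rangle\le0\) misses \(Y\). Choose an open neighborhood \(O\) of this set and a continuous \(\chi\colon X\to[0,1]\) with \(\chi=1\) on \(\overline O\) and \(\chi=0\) on \(Y\). By Lemma~\ref{lem:generic}, there is \(u'\) with \(L_+u'\) nowhere zero, so close to \(u\) that \(u_1=u+\chi(u'-u)\) still satisfies \(\langle Lu_1,u_1\rangle>0\) off \(O\). For \(t>0\), the function \(u_2=u_1+t\chi L_+u_1\) agrees with \(u\) on \(Y\), and
\[
 \langle Lu_2,u_2\rangle\ge\langle Lu_1,u_1\rangle+2t\chi\|L_+u_1\|^2 .
\]
The right-hand side is positive off \(O\). On the compact set \(\overline O\) we have \(\chi=1\) and \(u_1=u'\), so it is positive there too when \(t\) is large.
\end{proof}

\subsection{Selection in a unital RSH algebra}

A \emph{quadratic expression} over an RSH algebra \(R\) is a finite sum \(Q(y)=\sum_l\pm T_l(y)^*T_l(y)\), where each \(T_l(y)\) is a finite sum of terms \(cyc'\) with \(c,c'\in R\). Evaluating the coefficients at \(x\in X_j\) and applying \(\tr\) gives a quadratic form \(q_x\) on the real Hilbert space \(((M_{r_j})_\sa,\|\cdot\|_2)\).

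\begin{thm}\label{thm:selection}
Let \(Q\) be a quadratic expression over \(R\), and let \(b,g_1,\dots,g_n\in R_\sa\). Suppose that \(q_x\) has more than \(\dim X_j+n\) eigenvalues above \(\tau_x(b)\) whenever \(x\in X_j\) and \(\tau_x(b)\ge0\). Then, for every \(\zeta>0\), there is \(y\in R_\sa\) such that
\[
 \tau(y^2)\le1,\qquad \tau(Q(y))\ge\tau(b),\qquad |\tau(g_iy)|\le\zeta,
 \qquad \tau\in T(R),\ 1\le i\le n.
\]
\end{thm}

\begin{proof}
Choose \(K>0\) with \(|\tau(Q(y))|\le K\tau(y^2)\) for all \(\tau\in T(R)\) and \(y\in R_\sa\), and put \(M=(K+\|b\|)/\zeta^2\). We construct \(y\), one block at a time, so that
\begin{equation}\label{eq:good}
 \tau(y^2)\le1
 \quad\text{and}\quad
 \tau(Q(y))-M\sum_{i=1}^n\tau(g_iy)^2>\tau(b)
\end{equation}
for every \(\tau\) of the form \(\tau_x\). For fixed \(y\), these inequalities are preserved by convex combinations of traces.

Suppose the coordinates before the \(j\)-th have been chosen. They prescribe \(y\) on \(Y_j\), and \eqref{eq:good} holds there by convexity. The form \(y\mapsto q_x(y)-M\sum_i\tr(g_i(x)y)^2\) agrees with \(q_x\) on a subspace of codimension at most \(n\). It therefore has more than \(\dim X_j\) eigenvalues above \(\tau_x(b)\) whenever \(\tau_x(b)\ge0\). Proposition~\ref{prop:relative} extends \(y\) over \(X_j\), which completes the induction.

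By convexity and continuity, the non-strict form of \eqref{eq:good} holds for all \(\tau\in T(R)\). It gives \(\tau(Q(y))\ge\tau(b)\) and \(M\tau(g_iy)^2\le K+\|b\|\).
\end{proof}

\section{Approximately central symmetries}\label{sec:walk}

\subsection{The eigenvalue count}

\begin{defn}
Let \(0<\eps<1\) and \(k\in\N\). A tuple \(\ba\) in \(M_r\) has \emph{\(\eps\)-multiplicity \(k\)} if there are a \(C^*\)-subalgebra \(B\cong M_k\) of \(M_r\), with unit \(p\), and elements \(a_i'\in M_r\) commuting with \(B\), such that
\[
 \tr(p)\ge1-\eps\quad\text{and}\quad\sum_i\|a_i-a_i'\|_2^2\le\eps.
\]
\end{defn}

\begin{lem}\label{lem:count}
Suppose that the tuple \(\ba\) in \(M_r\) has \(\eps\)-multiplicity \(k\). Let \(h\in M_r\) be a self-adjoint contraction, put \(w=1-h^2\), and let \(\lambda\ge1\). If
\[
 0\le\beta\le\tr(w)^4-32\lambda\tr(D(h))-11\lambda\eps,
\]
then the quadratic form \(q(y)=\tr\big((wyw)^2-\lambda D(wyw)\big)\) on \((M_r)_\sa\) has at least \(\eps k^2\) eigenvalues above \(\beta\).
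\end{lem}

\begin{proof}
Take an orthogonal basis of \(B_\sa\) that diagonalizes the restriction of \(q\), normalized so that \(\|y\|_2^2=\tr(p)\) for each of its \(k^2\) elements \(y\). Write \(\mathbb E\) for the average over this basis. The sum \(\sum_y ycy^*\) is the same for all orthonormal bases of the complex Hilbert space \(B\). In terms of matrix units \(e_{st}\) for \(B\), we thus have
\[
 \mathbb E\,ycy=\frac1k\sum_{s,t}e_{st}ce_{ts}=:E(c),\qquad c\in M_r.
\]
The map \(E\) is the orthogonal projection of \(M_r\) onto \(B'\cap pM_rp\), and \(\mathbb E\,y^2=E(1)=p\).

For the first term of \(q\), use \(0\le\tr(w^2)-\tr(pw^2)\le\eps\) to get
\[
 \mathbb E\tr\big((wyw)^2\big)=\tr\big(w^2E(w^2)\big)=\|E(w^2)\|_2^2
 \ge\tr(pw^2)^2\ge\tr(w^2)^2-2\eps\ge\tr(w)^4-2\eps .
\]
For the second, put \(c_i=a_i-a_i'\) and expand
\[
 [wyw,a_i]=[w,a_i]yw+wy[w,a_i]+wyc_iw-wc_iyw .
\]
Since \(\mathbb E\,y^2\le1\), both \(\mathbb E\|cy\|_2^2\) and \(\mathbb E\|yc\|_2^2\) are at most \(\|c\|_2^2\) for any \(c\). Also \(\|w\|\le1\) and \(\|[w,a_i]\|_2\le2\|[h,a_i]\|_2\). Hence
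\[
 \mathbb E\tr(D(wyw))\le4\sum_i\big(2\|[w,a_i]\|_2^2+2\|c_i\|_2^2\big)\le32\tr(D(h))+8\eps .
\]
Together these estimates give \(\mathbb E\,q(y)\ge\beta+\eps\). Each basis element has \(q(y)\le\|y\|_2^2\le1\), and \(\beta\ge0\). So at least \(\eps k^2\) basis elements satisfy \(q(y)>\beta\ge\beta\|y\|_2^2\), and \(q-\beta\|\cdot\|_2^2\) is positive definite on their span.
\end{proof}

\subsection{The iteration}

The element \(z\) below allows for exceptional fibers. It is used only in Section~\ref{sec:local}; for Theorem~\ref{thm:main} one may take \(z=0\) throughout.

\begin{thm}\label{thm:walk}
For every \(\eta\in(0,1/2]\) there is \(\eps\in(0,1)\) with the following property. Let \(R\) be a unital RSH algebra, let \(\ba=(a_1,\dots,a_m)\) be a tuple in \(R\), and let \(z\in R_+\). Suppose that, whenever \(x\in X_j\) and \(\tau_x(z)<1\), the tuple \(\ba(x)\) has \(\eps\)-multiplicity \(k\) for some \(k\) with
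\begin{equation}\label{eq:room}
 \eps k^2>\dim X_j+m+1 .
\end{equation}
Then there is a self-adjoint contraction \(h\in R\) such that
\[
 \tau\big(1-h^2+D(h)\big)\le4\eta+\tau(z)
 \quad\text{and}\quad
 |\tau(a_ih)|\le\eta,\qquad\tau\in T(R),\ 1\le i\le m.
\]
\end{thm}

\begin{proof}
Put \(\Lambda=\exp(34\eta^{-4})\) and \(\eps=\eta^4/(11\Lambda)\). Given \(R\), let \(r=\max_jr_j\), choose an integer \(N\ge4r\eta^{-4}\), and set
\[
 \delta=(N\eta^4)^{-1/2},\qquad \mu=\eta^3\delta^2,\qquad
 \lambda_n=(1+34\delta^2)^{N-n}\quad(0\le n\le N).
\]
Then \(\delta\sqrt r\le1/2\) and \(1\le\lambda_n\le\Lambda\). Since \(\eta^3(1+34\delta^2)\le2\), we also have
\begin{equation}\label{eq:lambda}
 (1+32\delta^2)\lambda_{n+1}\le(1-\mu)\lambda_n .
\end{equation}
We construct self-adjoint contractions \(h_0=0,h_1,\dots,h_N\) in \(R\) such that, for all \(\tau\in T(R)\) and all \(i\),
\begin{equation}\label{eq:invariant}
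\begin{aligned}
 \tau\big(1-h_n^2+\lambda_nD(h_n)\big)&\le(1-\mu)^n+2\eta+\tau(z)+n\eta/N,\\
 |\tau(a_ih_n)|&\le n\eta/N .
\end{aligned}
\end{equation}
As \(\lambda_N=1\) and \((1-\mu)^N\le e^{-1/\eta}\le\eta\), the element \(h_N\) is then as required.

Suppose \(h=h_n\) has been found, with \(n<N\). Write \(w=1-h^2\) and \(\lambda=\lambda_{n+1}\), and put
\begin{gather*}
 Q(y)=(wyw)^2-\lambda D(wyw),\qquad
 b=\eta^3(w-2\eta-z)-32\lambda D(h),\\
 g=2w\Big(\lambda\sum_i[a_i,[a_i,h]]-h\Big)w .
\end{gather*}
Let \(x\in X_j\) satisfy \(\tau_x(b)\ge0\); then \(\tau_x(z)<1\). We have \(\eta^3(t-\eta)\le t^4\) for all \(t\ge0\), and \(11\lambda\eps\le\eta^4\), so
\[
 \tau_x(b)\le\tau_x(w)^4-32\lambda\tau_x(D(h))-11\lambda\eps .
\]
By Lemma~\ref{lem:count} and \eqref{eq:room}, the form \(q_x\) has more than \(\dim X_j+m+1\) eigenvalues above \(\tau_x(b)\). Theorem~\ref{thm:selection}, applied with the \(m+1\) self-adjoint elements \(g,wa_1w,\dots,wa_mw\), now gives \(y\in R_\sa\) with
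\[
 \tau(y^2)\le1,\qquad\tau(Q(y))\ge\tau(b),\qquad
 |\tau(gy)|\le\eta/N,\qquad|\tau(a_iwyw)|\le\eta/N
\]
for all \(\tau\) and \(i\). Set \(h_{n+1}=h+\delta wyw\).

The first of these inequalities gives \(\|y\|\le\sqrt r\). Thus \(\pm\delta wyw\le w^2/2\le1\mp h\), and \(h_{n+1}\) is a contraction. The second line of \eqref{eq:invariant} for \(n+1\) is immediate. For the first line, expand the square and use \eqref{eq:lambda}:
\begin{align*}
 \tau\big(1-h_{n+1}^2+\lambda D(h_{n+1})\big)
 &=\tau\big(w+\lambda D(h)\big)+\delta\tau(gy)-\delta^2\tau(Q(y))\\
 &\le\tau\big(w+\lambda D(h)\big)-\delta^2\tau(b)+\eta/N\\
 &\le(1-\mu)\,\tau\big(w+\lambda_nD(h)\big)+\mu\big(2\eta+\tau(z)\big)+\eta/N .
\end{align*}
Inserting \eqref{eq:invariant} for \(n\) completes the induction.
\end{proof}

\section{The ASH case}\label{sec:ASH}

\subsection{Multiplicity proportional to the rank}

Two standard counting arguments supply the hypothesis of Theorem~\ref{thm:walk}. Distances in \(M_r\) are measured in \(\|\cdot\|_2\).

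\begin{lem}\label{lem:rounding}
Let \(0<\eps<1\), and let \(P\subseteq M_r\) be a unital \(C^*\)-subalgebra of dimension at most \(n\). A tuple \(\ba\) with \(\sum_i\dist(a_i,P)^2\le\eps\) has \(\eps\)-multiplicity \(k=\lceil\eps r/n\rceil\).
\end{lem}

\begin{proof}
Decompose \(\C^r\) into irreducible \(P\)-modules, and round each multiplicity down to a multiple of \(k\). This discards at most \((k-1)n<\eps r\) dimensions. What remains is a \(k\)-fold multiple of a nonzero \(P\)-module, so it carries a unital copy of \(M_k\) commuting with \(P\).
\end{proof}

\begin{lem}\label{lem:pigeonhole}
Let \(\ba=(a_1,\dots,a_m)\) be a tuple in a unital RSH algebra \(C\), and let \(0<\eps<1\). There is \(\kappa>0\) such that, for every \(r\) and every representation \(\pi\colon C\to M_r\), the tuple \(\pi(\ba)\) has \(\eps\)-multiplicity \(k\) for some \(k\ge\kappa r\).
\end{lem}

\begin{proof}
The irreducible representations \(\sigma\) of \(C\) have dimension at most some \(d\). By total boundedness there are finitely many tuples of matrices, say \(l\) of them, such that every \(\sigma(\ba)\) is entrywise within \(\sqrt{\eps/m}\) in operator norm of one of them of the same size. Decompose \(\pi\) into irreducibles and make this replacement in each summand. The new tuple lies in a unital subalgebra of \(M_r\) of dimension at most \(ld^2\). Lemma~\ref{lem:rounding} gives the result with \(\kappa=\eps/(ld^2)\).
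\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard the RSH algebras \(A_n\) as increasing unital subalgebras of \(A\). Each has a trace, and a pointwise ultralimit of such traces on \(\bigcup_nA_n\) extends to a trace on \(A\). In the same way, representations \(A_n\to M_r\) for a fixed \(r\) and infinitely many \(n\) would produce a representation \(A\to M_r\). There is none, so \(\min_jr_{n,j}\to\infty\).

Let \(\ba=(a_1,\dots,a_m)\) be a tuple in some \(A_{n_0}\), and let \(0<\eta\le1/2\). Take \(\eps\) from Theorem~\ref{thm:walk}, and then \(\kappa\) from Lemma~\ref{lem:pigeonhole} with \(C=A_{n_0}\). By \eqref{eq:growth} and the previous paragraph, there is \(n\ge n_0\) such that
\[
 \dim X_{n,j}+m+1<\eps\kappa^2r_{n,j}^2\qquad\text{for all }j.
\]
For \(x\in X_{n,j}\), the map \(\ev_x\) restricts to a representation of \(A_{n_0}\) of dimension \(r_{n,j}\). So \(\ba(x)\) has \(\eps\)-multiplicity \(k\) for some \(k\ge\kappa r_{n,j}\), and \eqref{eq:room} holds. Traces on \(A\) restrict to traces on \(A_n\). Hence Theorem~\ref{thm:walk}, with \(R=A_n\) and \(z=0\), gives a \(4\eta\)-symmetry for \(\ba\) in \(A\). Since \(\bigcup_nA_n\) is dense, Lemma~\ref{lem:criterion} shows that \(A\) has uniform property \(\Gamma\).
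\end{proof}

\section{Tracial local approximation}\label{sec:local}

\subsection{Exceptional fibers}

\begin{defn}[{\cite[Definition~7.8]{KT}}]\label{def:local}
A unital \(C^*\)-algebra \(A\) with \(T(A)\ne\emptyset\) has \emph{unital locally tracially subquadratic RSH approximation} if the following holds for each \(\theta\in(0,1)\). Any finite set of contractions in \(A\) can be approximated arbitrarily well in \(\|\cdot\|_{2,T(A)}\) by contractions from an RSH subalgebra \(R\subseteq A\) with \(1_R=1_A\) and \(\dim X_j<\lceil\theta r_j\rceil^2\) for all \(j\).
\end{defn}

The approximating algebras need not be nested, so Lemma~\ref{lem:pigeonhole} does not apply to their fibers. We show instead that the fibers with too little multiplicity are detected by an element of small trace.

Let \(A\) be as in Theorem~\ref{thm:local}, and fix a dense sequence \((a_i)\) in its set of self-adjoint contractions. Let \(F\) be the universal unital \(C^*\)-algebra generated by self-adjoint contractions \(t_1,t_2,\dots\), and define \(\sigma\colon F\to A\) by \(\sigma(t_i)=a_i\).

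\begin{lem}\label{lem:exceptional}
Given \(m,k_0\in\N\) and \(0<\eps<1\), there are \(\kappa>0\) and a positive \(z\in\ker\sigma\) with the following property. For every representation \(\pi\colon F\to M_r\) with \(\tr(\pi(z))<1\), the tuple \((\pi(t_1),\dots,\pi(t_m))\) has \(\eps\)-multiplicity \(k\) for some \(k\ge\max\{k_0,\kappa r\}\).
\end{lem}

\begin{proof}
Let \(f\) be a strictly positive element of \(\ker\sigma\). Suppose that, for each \(l\in\N\), the choice \(z=lf\), \(\kappa=1/l\) fails for some \(\pi_l\colon F\to M_{r_l}\). These maps induce a unital \(*\)-homomorphism \(\pi\) from \(F\) to the tracial ultraproduct \(\mathcal M\) of the \(M_{r_l}\) along \(\U\). We have \(\pi(f)=0\), so \(\pi\) factors through \(A\). As \(A\) has no finite-dimensional representations, \(r_l\to\infty\) along \(\U\).

The trace of \(\mathcal M\) pulls back to a trace on \(A\). Hence \(\pi(t_1),\dots,\pi(t_m)\) can be approximated arbitrarily well in \(\|\cdot\|_2\) from the image of an RSH subalgebra of \(A\). The weak closure of such an image is a finite direct sum of matrix algebras over abelian von Neumann algebras. Approximating by simple functions, we obtain a finite-dimensional \(C^*\)-subalgebra \(P\subseteq\mathcal M\) with \(\sum_{i\le m}\dist(\pi(t_i),P)^2<\eps\).

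Lift the matrix units of \(P\) to matrix units in the \(M_{r_l}\). Together with \(1\), the lifts span subalgebras \(P_l\) of dimension at most \(n=\dim P+1\), and \(\sum_{i\le m}\dist(\pi_l(t_i),P_l)^2<\eps\) for \(\U\)-almost all \(l\). For these \(l\), Lemma~\ref{lem:rounding} gives \(\eps\)-multiplicity \(\lceil\eps r_l/n\rceil\). This is at least \(\max\{k_0,r_l/l\}\) for \(\U\)-almost all \(l\), contrary to the choice of \(\pi_l\).
\end{proof}

\subsection{The local theorem}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix \(m\in\N\) and \(0<\eta\le1/2\), and take \(\eps\) from Theorem~\ref{thm:walk}. Choose \(k_0\) with \(\eps k_0^2>2(m+1)\), take \(z\) and \(\kappa\) from Lemma~\ref{lem:exceptional}, and choose \(\theta\in(0,1)\) with \(8\theta^2\le\eps\kappa^2\).

For each \(n\), Definition~\ref{def:local} provides an RSH subalgebra \(R_n\) for this \(\theta\), containing self-adjoint contractions within \(1/n\) of \(a_1,\dots,a_n\) in \(\|\cdot\|_{2,T(A)}\). Let \(\sigma_n\colon F\to R_n\) send \(t_1,\dots,t_n\) to these elements and the other generators to \(0\). Then \(\|\sigma_n(t)-\sigma(t)\|_{2,T(A)}\to0\) for polynomials \(t\) in the generators, and hence for all \(t\in F\). In particular, \(\sup_{\tau\in T(A)}\tau(\sigma_n(z))\to0\).

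Let \(C(X,M_r)\) be a block of \(R_n\), and let \(x\in X\) satisfy \(\tau_x(\sigma_n(z))<1\). Lemma~\ref{lem:exceptional}, applied to \(\ev_x\circ\sigma_n\), gives \(\eps\)-multiplicity \(k\) for some \(k\ge\max\{k_0,\kappa r\}\). If \(\theta r\le1\), then \(\dim X=0\). Otherwise \(\dim X<4\theta^2r^2\le\eps k^2/2\). In both cases \eqref{eq:room} holds.

Theorem~\ref{thm:walk} therefore applies to \(R_n\), the tuple \((\sigma_n(t_1),\dots,\sigma_n(t_m))\) and the element \(\sigma_n(z)\). For large \(n\), the resulting contraction is a \(5\eta\)-symmetry for \((a_1,\dots,a_m)\) in \(A\). Lemma~\ref{lem:criterion} finishes the proof.
\end{proof}

\begin{rmk}\label{rmk:homogeneous}
Let \(E\) be a vector bundle of constant rank over a finite-dimensional compact metrizable space \(X\). A finite closed cover that trivializes \(E\) gives an RSH decomposition of the section algebra of \(\operatorname{End}(E)\), whose base spaces are closed subsets of \(X\). Thus Theorem~\ref{thm:main} contains the AH theorem \cite[Theorem~5.4]{KT}.

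If a homogeneous model \(C\subseteq A\) from \cite[Definition~6.2]{KT} does not contain \(1_A\), then \(C+\C1_A\) is an RSH algebra in the same way. Its initial block is \(\C\), and its other base spaces are closed subsets of the one-point compactifications used there. The initial block satisfies the inequality in Definition~\ref{def:local} for every \(\theta\). Thus Theorem~\ref{thm:local} contains \cite[Theorem~1.4]{KT}.
\end{rmk}

\end{document}
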